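\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathbb F_p}

\begin{document}

\title{The Nilpotency Class of Metabelian Burnside Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free metabelian group of exponent $p^k$ on $d$ generators is a
finite $p$-group whose nilpotency class has been known only in special
ranges of $d$ and $k$. We determine the class for every prime $p$, every
$d\ge 2$ and every $k\ge 3$, the exponents $p$ and $p^2$ being classical.
The proof rests on a sharp estimate for the cyclotomic ideal in the
integral group ring of $(\Z/p^k\Z)^d$.
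\end{abstract}

\section{Metabelian Burnside Groups}

Let $q=p^k$ be a prime power and let $F$ be a free group of rank $d\ge2$.
The group $M(d,q)=F/F''F^q$ is the largest $d$-generator metabelian group
of exponent $q$. We denote its nilpotency class by $c(d,q)$, and we put
$$Q=p^{k-1},\qquad \phi=(p-1)Q,\qquad
E=\max\{k\phi,\ \phi+(d-1)(Q-1)\}.$$
Our main result is the following formula.

\begin{theorem}\label{main}
For $k\ge3$ and $d\ge2$, we have $c(d,p^k)=E$. That is,
$$c(d,p^k)=\begin{cases}
k(p-1)p^{k-1}, & \text{if } d\le (k-1)(p-1)+1;\\[2pt]
(p-1)p^{k-1}+(d-1)(p^{k-1}-1), & \text{if } d\ge (k-1)(p-1)+2.
\end{cases}$$
\end{theorem}

For instance, $M(d,27)$ has class $54$ for $2\le d\le5$ and class $8d+10$
for $d\ge6$.

The first step is a statement about commutative rings. Let $A=F/F'F^q$,
and let $I$ be the augmentation ideal of $\Z[A]$. The \emph{cyclotomic
ideal} $C$ of $\Z[A]$ is generated by the elements
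$$N(u)=1+u+\cdots+u^{q-1},\qquad u\in A.$$

\begin{theorem}\label{ring}
For $k\ge2$ and $d\ge2$, we have $I^n\subseteq C$ if and only if $n\ge E$.
\end{theorem}

This theorem, proved in Section 3, leaves two possible values for the
class, namely $E$ and $E+1$. In Section 4 we exclude the second one when
$k\ge3$. The restriction on $k$ is necessary: one has $c(d,p)=p=E+1$ for
odd $p$ and $d\ge3$ \cite{MW}, and $c(3,4)=5=E+1$ \cite{GT}.

The problem of finding $c(d,q)$ goes back to Meier-Wunderli \cite{MW}, who
solved it for $k=1$ in 1951. Exponent $4$ was treated by Gupta and Tobin
\cite{GT}, and exponent $p^2$ by Bachmuth and Mochizuki \cite{BM2}; see
also \cite{Gu}. For general $k$, Gupta, Newman and Tobin \cite{GNT} dealt
with $d$ large in terms of $p$ and $k$. The cyclotomic ideal was
introduced in \cite{BM1}, and Bachmuth, Heilbronn and Mochizuki
\cite[Theorem B]{BHM} proved Theorem \ref{ring} for $d\le p+1$. Dark and
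Newell \cite{DN} showed in 1981 that $c(2,q)=k\phi$. Further results,
including machine computations of some groups of exponents $8$ and $9$,
are in Newman's paper \cite{Ne}. Our description of this literature relies
in part on later accounts, such as that of Barmak \cite[Section 2]{Ba}. To
our knowledge, neither theorem above was known for general $d$. The new
part is the upper bounds, since the lower bounds come from familiar
examples. The proofs do not use the earlier special cases.

\section{The cyclotomic ideal}

From now on $k\ge2$. Let $G=M(d,q)$ and $R=\Z[A]$, and let
$x_1,\dots,x_d\in A$ be the images of the free generators of $F$. Our
commutators are $[g,h]=ghg^{-1}h^{-1}$. Conjugation makes $G'$ a module
over $R$, which we write additively. If $g\in G$ has image $u\in A$ and
$c\in G'$, then $[g,c]=(u-1)c$, and $(cg)^qg^{-q}=N(u)c$. Hence
\begin{equation}\label{lcs}
\gamma_{n+2}(G)=I^nG'\quad(n\ge0),\qquad CG'=0,
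\end{equation}
where $\gamma_n(G)$ is the lower central series. Note that $q=N(1)\in C$.

\begin{example}\rm
Let $\zeta$ be a primitive $q$-th root of unity. The map
$R\to\Z[\zeta]/(q)$ sending every $x_l$ to $\zeta$ kills $C$. Since
$(q)=(\zeta-1)^{k\phi}$, it does not kill $(x_2-1)^{k\phi-1}$.
\end{example}

\begin{example}\rm
Consider the map
$$R\to\fp[X_1,\dots,X_d]/(X_1^Q,\dots,X_d^Q)^{p-1},\qquad x_l\mapsto1+X_l.$$
It kills $C$, because modulo $p$ the element $N(u)\equiv(u-1)^{q-1}$ is a
multiple of $(u^Q-1)^{p-1}$. The monomial
$X_1^{\phi-1}(X_2\cdots X_d)^{Q-1}$, of degree $\phi+(d-1)(Q-1)-1$, is
nonzero in the target.
\end{example}

\begin{proposition}[Lower Bound]\label{lower}
We have $I^{E-1}\not\subseteq C$ and $c(d,q)\ge E$.
\end{proposition}

\begin{proof}
One of the two examples gives a quotient ring $\bar R$ of $R/C$ in which
some product of $E-1$ factors $x_l-1$, one of them $x_2-1$, is nonzero.
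The group $\bar R\rtimes A$ is metabelian of exponent $q$. Let
$g_1=(1,x_1)$, and let $g_l=(0,x_l)$ for $l\ge2$. Then
$[g_2,g_1]=(x_2-1,1)$, and each further commutation with $g_l$ multiplies
the first coordinate by $x_l-1$. Thus some commutator of weight $E$ in
$g_1,\dots,g_d$ is nontrivial.
\end{proof}

All the elements of $C$ that we need come from the next lemma. It is the
group ring form of a standard differencing device for linear functional
equations (see \cite{Sz}).

\begin{lemma}\label{sum}
Let $\Theta(t)=\prod_i(u_i^{t+s_i}-1)$ be a finite product, where
$u_i\in A$ and $s_i\in\Z$. Then $\sum_{t=0}^{q-1}\Theta(t)\in C$.
\end{lemma}

\begin{proof}
On expanding the product, $\Theta$ becomes an $R$-linear combination of
functions $t\mapsto u^t$ with $u\in A$.
\end{proof}

We also need two identities in $G'$. The first is the usual Jacobi
identity. The second is a metabelian form of the well-known linearization
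of the law $g^q=1$ (see \cite{VL}).

\begin{proposition}\label{ident}
Let $g_0,\dots,g_{q-1}\in G$ have images $u_0,\dots,u_{q-1}\in A$. Then
\begin{equation}\label{jac0}
(u_0-1)[g_1,g_2]+(u_1-1)[g_2,g_0]+(u_2-1)[g_0,g_1]=0
\end{equation}
and
\begin{equation}\label{lin0}
\sum_{t=0}^{q-2}u_{t+1}^{-1}\,\xi_t\,[g_t,g_{t+1}]=0,\qquad
\xi_t=\prod_{i<t}(u_i^{t+1-i}-1)\prod_{i>t+1}(u_i^{t-i}-1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\partial:F\to R^d$ be the Fox derivative. It sends the free
generators to the standard basis. If $g,h\in F$ have images $u,v\in A$,
then
$$\partial(gh)=\partial g+u\,\partial h,\quad
\partial(g^q)=N(u)\partial g,\quad
\partial[g,h]=(u-1)\partial h-(v-1)\partial g.$$
Let $K=F'F^q$. By the Magnus embedding theorem \cite{Ma}, $\partial$
induces an injective map of $R$-modules $K/K'\to R^d$. The module
$G'=K/F''F^q$ is a quotient of $K/K'$ in which the $q$-th powers of
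elements of $F$ vanish. So we may lift the $g_i$ to $F$ and check both
identities in $R^d$, modulo the submodule generated by the
$\partial(g^q)$. Identity \eqref{jac0} follows at once from the formula
for $\partial[g,h]$.

For $S\subseteq\{0,\dots,q-1\}$, let $g_S$ be the product of the $g_i$ with
$i\in S$, in increasing order. Then
\begin{multline*}
\sum_S(-1)^{q-|S|}\Big(\prod_{i\in S}u_i^{-i}\Big)\partial(g_S^q)\\
=\sum_{t=0}^{q-1}\sum_{s=0}^{q-1}u_s^{t-s}
\prod_{i<s}(u_i^{t+1-i}-1)\prod_{i>s}(u_i^{t-i}-1)\,\partial g_s.
\end{multline*}
A term on the right vanishes if $t>s$ (take $i=t$), if $t<s-1$ (take
$i=t+1$), or if $t=s=q-1$ (take $i=0$). For $0\le t\le q-2$, the two terms
$s=t$ and $s=t+1$ add up to
$$\xi_t\big((u_{t+1}^{-1}-1)\partial g_t
+u_{t+1}^{-1}(u_t-1)\partial g_{t+1}\big)
=u_{t+1}^{-1}\xi_t\,\partial[g_t,g_{t+1}].$$
This proves \eqref{lin0}.
\end{proof}

\section{Sharp estimates for the cyclotomic ideal}

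We filter $R$ by giving $I$ weight $1$ and giving $p$ weight
$$w=\phi/p=Q-Q/p.$$
This rate of exchange between $p$ and $I$ already occurs in \cite{BHM}. It
is also the rate in Wan's estimate for the iterate $\psi^{k-1}$ of the
cyclotomic $\psi$-operator, and the inductive step of Lemma \ref{symbol}
below uses the same identity as that estimate \cite[Sections 3--4]{Wa}.
With the convention $I^n=R$ for $n\le0$, put
$$R_n=\sum_{a\ge0}p^aI^{n-aw}=I^n+pR_{n-w},\qquad R_n^+=I^{n+1}+pR_{n-w}.$$
Then $p\in R_w$, and
$$R_{n+1}\subseteq R_n^+\subseteq R_n,\qquad R_mR_n\subseteq R_{m+n},\qquad
R_mR_n^+\subseteq R_{m+n}^+.$$
Let $P=\fp[X_1,\dots,X_d]$, and let $P_n$ be its part of degree $n$. As
$R_n/R_n^+$ is a quotient of $I^n/(I^{n+1}+pI^n)$, there is a surjection of
graded rings
$$P\longrightarrow\bigoplus_{n\ge0}R_n/R_n^+,\qquad X_l\mapsto x_l-1.$$

\begin{definition}\rm
An element $\xi\in R_n$ has \emph{symbol} $f\in P_n$ if $\xi$ and $f$ have
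the same image in $R_n/R_n^+$.
\end{definition}

For $u=\prod x_l^{n_l}\in A$, put $\bar u=\sum n_lX_l\in P_1$. We write
$(s,q)$ for the greatest common divisor. If $q\nmid s$, let
$s^*\in\fp^\times$ be the class of $s/(s,q)$; it depends only on $s$ modulo
$q$. For $0\le j<k$, exactly $\phi/p^j$ residues $s$ modulo $q$ have
$(s,q)=p^j$. In particular $\sum_{0<s<q}(s,q)=k\phi$.

\begin{lemma}\label{symbol}
If $u\in A$ and $q\nmid s$, then $u^s-1$ lies in $R_{(s,q)}$ and has symbol
$s^*\bar u^{(s,q)}$.
\end{lemma}

\begin{proof}
This is clear if $p\nmid s$. Suppose that it holds for $s$, where
$(s,q)=p^j$ and $j\le k-2$, and let $y=u^s-1$. Then
$u^{ps}-1\in y^p+pyR$. Since $p^{j+1}-p^j\le w$, we have
$pyR\subseteq pR_{p^{j+1}-w}\subseteq R^+_{p^{j+1}}$. So the lemma holds
for $ps$.
\end{proof}

We call $X_l^{p^j}$ a \emph{block of level $j$}. Let $L$ be a multiple of
$p^{h-1}$. A monomial has \emph{type} $(h,L)$ if it is divisible by a
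product consisting of $L/p^j$ blocks of level $j$ for each
$j=0,\dots,h-1$. Repeated blocks are allowed.

\begin{lemma}\label{blocks}
The monomial $\prod X_l^{m_l}$ has type $(h,L)$ if
$$\sum_lp^j\lfloor m_l/p^j\rfloor\ge(h-j)L\qquad(0\le j<h).$$
The $j$-th inequality holds whenever the degree of the monomial is at
least $(h-j)L+(d-1)(p^j-1)$.
\end{lemma}

\begin{proof}
Remove the blocks in order of decreasing level. Removing a block of level
$i\ge j$ lowers the $j$-th sum by $p^i$, so this sum is still at least $L$
when level $j$ is reached. For the second statement, the $j$-th sum is at
least $\sum m_l-d(p^j-1)>(h-j)L-p^j$, and both it and $(h-j)L$ are
multiples of $p^j$.
\end{proof}

\begin{lemma}\label{three}
Let $a=0$, $1$ or $2$, and let $f$ be a monomial of degree $n$ and of type
$(k,\phi)$, $(k-1,\phi)$ or $(k-1,w)$, respectively. Then some
$\xi\in R_n$ with symbol $f$ satisfies
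$$p^a\xi\in C+R_{n+aw+1}.$$
\end{lemma}

\begin{proof}
Since $\xi$ can be multiplied by factors $x_l-1$, we may assume that $f$
is exactly the prescribed product of blocks. In the three cases let $S$ be
$$\{0<s<q\},\qquad\{0<s<q:\ Q\nmid s\},\qquad\{0<s<Q\}.$$
Then $f=\prod_{s\in S}\bar u_s^{(s,q)}$ for suitable
$u_s\in\{x_1,\dots,x_d\}$. Put
$$\Theta(t)=\prod_{s\in S}(u_s^{t+s}-1).$$
The element $\Theta(0)\in R_n$ has as symbol a nonzero scalar multiple of
$f$. Except in the last case below, we take for $\xi$ the appropriate
integer multiple of $\Theta(0)$. We shall often use the identity
\begin{equation}\label{shift}
u^{t+s}-1=(u^s-1)+u^s(u^t-1).
\end{equation}

\emph{The case $a=0$.} Here $\Theta(t)=0$ for $0<t<q$. So
$\Theta(0)\in C$ by Lemma \ref{sum}.

\emph{The case $a=2$.} Let $J$ be the ideal generated by all $y=u^Q-1$,
$u\in A$. The relation $(1+y)^p=1$ gives $py\in y^2R$, so
$pJ\subseteq R_{2Q}$. If $Q\nmid t$, the numbers $t+s$ run through all
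residues modulo $Q$ other than $t$. One factor of $\Theta(t)$ then lies in
$J$, and the others have total weight $n-(t,q)$. Thus
$\Theta(t)\in JR_{n-Q/p}$. If $Q\mid t$, changing one factor at a time by
\eqref{shift} gives $\Theta(t)-\Theta(0)\in JR_{n-Q/p}$. By Lemma
\ref{sum}, $p\Theta(0)\in C+JR_{n-Q/p}$. Hence
$p^2\Theta(0)\in C+R_{n+2Q-Q/p}$, and $2Q-Q/p>2w$.

\emph{The case $a=1$, $p$ odd.} Here $\Theta(t)=0$ unless $t=\tau Q$ for
an integer $\tau$. Expand $\Theta(\tau Q)$ by \eqref{shift}. Each use of
the second summand replaces a factor of weight at most $Q/p$ by an element
of $R_Q$, and so raises the weight by at least $w$. Also
$u^{\tau Q}-1\equiv\tau(u^Q-1)$ modulo $R_{2Q}$. Therefore
$$\Theta(\tau Q)\equiv\Theta(0)+\tau\eta\pmod{R_{n+2w}},$$
where $\eta\in R_{n+w}$ does not depend on $\tau$. Sum over
$0\le\tau<p$. Since $p$ divides $p(p-1)/2$, we obtain
$p\Theta(0)\in C+R_{n+2w}$.

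\emph{The case $a=1$, $p=2$.} Now $q=4w$. Let $\Theta_1$ be the product
obtained from $\Theta$ by omitting the factors $s=w$ and $s=3w$. Put
$$u=u_w,\quad v=u_{3w},\quad y=u^w,\quad z=v^w,\quad
\xi=\Theta_1(0)(y-1)(z-1).$$
Then $\xi\in R_n$ has symbol $f$, and $y^4=z^4=1$. We have $\Theta_1(t)=0$
unless $w\mid t$. All factors of $\Theta_1(0)$ have weight less than $w$,
so \eqref{shift} gives
$$\Theta_1(w)-\Theta_1(0)\in R_{n-2w+1},\qquad
\Theta_1(2w)-\Theta_1(0)\in R_{n-w+1}.$$
Apply Lemma \ref{sum} to $\Theta_1(t)(u^{t+w}-1)(v^{t-w}-1)$ and to
$\Theta_1(t)(u^{t+w}-1)(v^{t+2w}-1)$. We find that $C$ contains
\begin{gather*}
\Theta_1(0)(y-1)(z^{-1}-1)+\Theta_1(2w)(y^{-1}-1)(z-1),\\
\Theta_1(0)(y-1)(z^2-1)+\Theta_1(w)(y^2-1)(z^{-1}-1).
\end{gather*}
Modulo $R_{n+w+1}$, the first element is $-\xi(y+z)(yz)^{-1}$. The second
is $\xi\big(z+1-z^{-1}(y+1)\big)$, which is congruent to $\xi(z-y)$ because
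$y+1$ and $z^{-1}-1$ lie in $R_w$. So $\xi(y+z)$ and $\xi(z-y)$ lie in
$C+R_{n+w+1}$. Their sum is $2z\xi$, and $z$ is a unit.
\end{proof}

For $0\le j<k$, put
$$e_j=(k-j)\phi+(d-1)(p^j-1).$$
This is a convex function of $j$, so $e_j\le\max\{e_0,e_{k-1}\}=E$.

\begin{theorem}[Cyclotomic Estimate]\label{estimate}
We have $R_{E-1}^+\subseteq C$. In other words,
$$I^E+\sum_{a\ge1}p^aI^{E-1-aw}\subseteq C.$$
\end{theorem}

\begin{proof}
Suppose that $a=0$ and $n\ge E$, or that $1\le a<k$ and $n\ge E-1$. We
apply Lemma \ref{blocks} to the monomials of degree $m=n-aw$. If $a=0$,
they have type $(k,\phi)$, since $m\ge e_j$ for all $j$. If $a=1$, they
have type $(k-1,\phi)$, since $m\ge E-1-w\ge e_j-\phi$. If $a\ge2$, they
have type $(k-1,w)$. Indeed $kw=e_0/p\le E/p$, so for $j\le k-2$ we have
$$m\ge E-kw\ge E/p\ge e_{j+1}/p\ge(k-1-j)w+(d-1)(p^j-1).$$
Thus, by Lemma \ref{three}, $R_m$ is additively generated by $R_m^+$ and
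by elements $\xi$ with $p^a\xi\in C+R_{n+1}$. It follows that
$$p^aR_{n-aw}\subseteq C+R_{n+1}+p^{a+1}R_{n-(a+1)w}.$$
Since $p^k\in C$, iteration in $a$ gives
$$R_{E-1}^+\subseteq C+R_E,\qquad R_n\subseteq C+R_{n+1}\quad(n\ge E).$$
Finally $R_n\subseteq qR+I^{n-(k-1)w}$. For large $n$ this is contained in
$qR\subseteq C$, because $(x_l-1)^q\in pR$.
\end{proof}

Together with Proposition \ref{lower}, this proves Theorem \ref{ring}. In
view of \eqref{lcs}, it also gives

\begin{corollary}[Weak Bound]
For $k\ge2$, we have $E\le c(d,q)\le E+1$.
\end{corollary}

\section{Sharp bounds for the class}

It remains to prove that the group
$$T=\gamma_{E+1}(G)=I^{E-1}G'$$
is trivial when $k\ge3$. Identify $G/G'G^p$ with $P_1$ by
$u\mapsto\bar u$. For $f\in P_{E-1}$ and $a,b\in P_1$, choose
$\xi\in R_{E-1}$ with symbol $f$ and $g,h\in G$ with images $a,b$, and put
$$f[a,b]=\xi[g,h].$$
By Theorem \ref{estimate}, $\xi$ is determined modulo $C$ and kills
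$(I+pR)G'$. Modulo $(I+pR)G'$, the commutator $[g,h]$ is an alternating
bilinear function of $a$ and $b$. Hence $f[a,b]$ is well defined, linear
in each of $f,a,b$, and alternating in $a,b$. These elements span $T$,
which is a vector space over $\fp$. Identity \eqref{jac0} becomes
\begin{equation}\label{jac}
(fa_0)[a_1,a_2]+(fa_1)[a_2,a_0]+(fa_2)[a_0,a_1]=0
\qquad(f\in P_{E-2},\ a_i\in P_1).
\end{equation}
For $f,f'\in P_{E-1}$ we write $f\sim f'$ if $f[a,b]=f'[a,b]$ for all
$a,b\in P_1$. If $f$ is a symbol of an element of $C\cap R_{E-1}$, then
$f\sim0$.

\begin{theorem}[Sharp Bound I]\label{many}
If $k\ge3$ and $d\ge(k-1)(p-1)+2$, then $T=0$.
\end{theorem}

\begin{proof}
We have $e_{k-1}-e_0\ge Q-1-(k-1)(p-1)>0$. So $E=e_{k-1}$, and $e_j<E$ for
$j<k-1$ by convexity. Let $f=\prod X_l^{m_l}$ have degree $E-1$, and
suppose that $f\not\sim0$. By Lemma \ref{three}, $f$ does not have type
$(k,\phi)$. Only the inequality $j=k-1$ of Lemma \ref{blocks} can fail, so
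$\sum Q\lfloor m_l/Q\rfloor\le\phi-Q$. Since $E-1=\phi-Q+d(Q-1)$, every
$m_l$ is congruent to $-1$ modulo $Q$.

Given $i\ne j$, choose a third index $l$; this is possible as $d\ge4$. By
\eqref{jac},
$$f[X_i,X_j]=-(fX_i/X_l)[X_j,X_l]-(fX_j/X_l)[X_l,X_i].$$
Each monomial on the right has an exponent divisible by $Q$, so it is
equivalent to $0$ by the preceding paragraph. Thus $f\sim0$, a
contradiction.
\end{proof}

For the rest of the paper we assume that
$$k\ge3,\qquad d-1\le(k-1)(p-1).$$
Then $E=k\phi$. No monomial of degree $E-1$ has type $(k,\phi)$, and we
use binomial relations instead.

\begin{lemma}[Exchange]\label{exchange}
Let $r=1$, or let $r=p=2$. Let $S$ be the set of the $Q/r-1$ multiples of
$pr$ strictly between $0$ and $q$. For $s\in S$ let
$a_s,b_s\in\{X_1,\dots,X_d\}$. Then
$$f\prod_{s\in S}a_s^{(s,q)}b_s^{\,r}\ \sim\
f\prod_{s\in S}a_s^{\,r}b_s^{(s,q)}$$
for every monomial $f$ such that both sides have degree $E-1$.
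\end{lemma}

\begin{proof}
Let $\Theta(t)=\prod(u_s^{t-s}-1)$, where $s$ runs through the residues
modulo $q$ other than $0$ and $r$. By Lemma \ref{sum},
$\Theta(0)+\Theta(r)\in C$. The map $s\mapsto r-s$ permutes the indices,
and $(-1)^{q-2}=-1$ in $\fp$. So by Lemma \ref{symbol},
$\Theta(0)+\Theta(r)$ lies in $R_{E-r}$ and has symbol
$$\Big(\prod_ss^*\Big)
\Big(\prod_s\bar u_s^{(r-s,q)}-\prod_s\bar u_s^{(s,q)}\Big).$$
For $s\in S$ we have $(r-s,q)=r$, and we take $\bar u_s=a_s$ and
$\bar u_{r-s}=b_s$. Every remaining index has $(s,q)=(r-s,q)=1$, and its
$\bar u_s$ is arbitrary. These indices supply the factors of $f$ when
$r=1$. When $r=2$ they supply all but one factor, and we multiply by a
suitable $x_l-1$.
\end{proof}

In such an exchange we call $b_s^{\,r}$ the \emph{partner} of the block
$a_s^{(s,q)}$. A block whose partner involves the same variable causes no
change.

\begin{proposition}\label{alike}
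Let $r=1$ if $p$ is odd, and let $r=2$ if $p=2$. Call two integers
$m,m'\ge0$ \emph{alike} if $m=m'$, or if $m,m'\ge r$ and
$m\equiv m'\pmod{r(p-1)}$. Two monomials of degree $E-1$ are equivalent if
their corresponding exponents are alike.
\end{proposition}

\begin{proof}
Let $\prod X_l^{m_l}$ be one of the monomials. Renumber the variables so
that $m_1\ge r$; the same inequality then holds for the other monomial. An
exchange replaces each exponent by one that is alike. We show that $m_1$
can be increased by exchanges as long as $m_l\ge pr$ for some $l\ge2$.
This suffices, because two integers less than $pr$ are alike only if they
are equal.

An exchange requires $\phi/p^j$ blocks of each level $j$ with
$pr\le p^j\le Q$. Choose them in order of decreasing level. At each level
take as many of the required blocks as possible from what is left of
$X_2^{m_2}\cdots X_d^{m_d}$, and let the missing ones be powers of $X_1$.
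Let $\beta$ be the number of blocks that are powers of $X_1$, and let
$\mu$ be their total degree. Since some $m_l\ge pr$ with $l\ge2$, at least
one block is not a power of $X_1$. So $\beta+1\le Q/r-1$. Suppose that
\begin{equation}\label{room}
m_1-\mu\ge r(\beta+1).
\end{equation}
Then the product of the blocks divides our monomial. The quotient has
degree $\phi-1$ if $r=1$, and degree $2Q-1$ if $r=2$, in which case
$d\le k\le Q$. It is therefore divisible by a product of $Q/r-1$ factors
of the form $X_l^r$, and we may arrange that at least $\beta+1$ of them
are $X_1^r$. Use these factors as partners, giving $X_1^r$ to the $\beta$
blocks in $X_1$ and to one other block. This exchange increases $m_1$.

We now examine \eqref{room}. It holds if $\beta=0$. Otherwise let $j$ be
the lowest level of a block in $X_1$. The blocks of level at least $j$
number $p^{k-j}-1$ and have total degree $(k-j)\phi$. After they are
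chosen, the remaining exponents of $X_2,\dots,X_d$ are less than $p^j$.
Comparing degrees, we get
$$m_1-\mu\ge B(j):=j\phi-1-(k-1)(p-1)(p^j-1),\qquad \beta+1\le p^{k-j}.$$

Let $p$ be odd. The function $B(j)-p^{k-j}$ is concave. Its values at
$j=1$ and $j=k-1$ are
$$(p-2)p^{k-1}-(k-1)(p-1)^2-1\qquad\text{and}\qquad(k-1)(p-1)-p-1.$$
Both are nonnegative for $p\ge3$ and $k\ge3$, so \eqref{room} holds.

Let $p=2$. Since $2\le\beta+1\le Q/2-1$, we have $k\ge4$ and
$2(\beta+1)\le Q-2$. Both
$$B(2)=2Q-3k+2\qquad\text{and}\qquad B(k-2)=(k-3)Q/2+k-2$$
are at least $Q-2$. By concavity, \eqref{room} holds if $2\le j\le k-2$.
If $j=k-1$, then $\beta=1$, $\mu=Q$ and $m_l<Q$ for $l\ge2$. In this case
\eqref{room} can fail only if $m_1\le Q+3$. As $\sum m_l=kQ-1$ and
$d\le k$, this forces $d=k\le5$. Up to the order of $m_2,\dots,m_d$, the
exponents are then
$$(10,7,7,7),\qquad(11,7,7,6)\qquad\text{or}\qquad(19,15,15,15,15).$$
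Here we make a preliminary exchange. Give the block $X_1^Q$ the partner
$X_1^2$. As the other blocks take $X_3^4,X_4^4$ if $k=4$, and
$X_3^8,X_4^8,X_3^4,X_4^4,X_5^4,X_5^4$ if $k=5$, each with partner $X_2^2$.
This leaves $m_1$ unchanged and makes $m_2\ge Q$. The new monomial is not
exceptional, so it satisfies \eqref{room}.
\end{proof}

So far we have used only $CG'=0$ and the Jacobi identity. The last
relation comes from \eqref{lin0}.

\begin{lemma}\label{lin}
For $a_0,\dots,a_{q-1}\in P_1$, we have
$$\sum_{\substack{0\le t\le q-2\\ p\,\nmid\,t+1}}(t+1)f_t[a_t,a_{t+1}]=0,
\qquad f_t=\prod_{i<t}a_i^{(t+1-i,q)}\prod_{i>t+1}a_i^{(i-t,q)}.$$
\end{lemma}

\begin{proof}
Apply \eqref{lin0} with $\bar u_i=a_i$. Modulo $q$, the exponents in
$\xi_t$ are $2,\dots,t+1$ and $t+1,\dots,q-2$. This list is obtained from
$1,\dots,q-1$ by adjoining $t+1$ and deleting one copy each of $1$ and
$q-1$. By Lemma \ref{symbol}, $\xi_t\in R_{E-2+(t+1,q)}$. If $p\mid t+1$,
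then $\xi_t\in R_E\subseteq C$. Otherwise $u_{t+1}^{-1}\xi_t\in R_{E-1}$
has symbol $-\kappa(t+1)f_t$, where $\kappa=\prod_{0<s<q}s^*$ is nonzero
and independent of $t$.
\end{proof}

\begin{theorem}[Sharp Bound II]\label{few}
If $k\ge3$ and $2\le d\le(k-1)(p-1)+1$, then $T=0$.
\end{theorem}

\begin{proof}[Proof for odd $p$]
Two monomials have alike exponents exactly when they have the same
reduction modulo the polynomials $X_l^p-X_l$. Reduced monomials are
linearly independent as functions on $\fp^d$. So Proposition \ref{alike}
shows that two elements of $P_{E-1}$ are equivalent if they define the
same function on $\fp^d$.

Let $\chi$ run through a set containing one nonzero point from each line
through the origin of $\fp^d$. For each $\chi$ choose a basis
$y_1,\dots,y_d$ of $P_1$ in which $\chi$ has coordinates $(1,0,\dots,0)$.
Put
$$e=(d-1)(p-1),\qquad h_\chi=\prod_{l\ge2}(y_1^{p-1}-y_l^{p-1}),\qquad
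\delta_\chi=y_1^{E-1-e}h_\chi.$$
Since $p\ge3$ and $k\ge3$, we have
\begin{equation}\label{deg}
2e+3\le2(k-1)(p-1)^2+3\le q\le E-1.
\end{equation}
The form $y_1h_\chi$ equals $1$ at $\chi$ and vanishes at the other chosen
points. Hence $f\sim\sum_\chi f(\chi)\delta_\chi$ for every
$f\in P_{E-1}$. For $i\ge2$ the form $\delta_\chi y_i/y_1$ vanishes on
$\fp^d$, so \eqref{jac} gives $\delta_\chi[y_i,y_j]=0$ for $i,j\ge2$.
Define a linear map $\lambda_\chi:P_1\to T$ by
$\lambda_\chi(b)=\delta_\chi[y_1,b]$. We obtain
\begin{equation}\label{local}
f[a,b]=\sum_\chi f(\chi)\big(a(\chi)\lambda_\chi(b)-b(\chi)\lambda_\chi(a)\big).
\end{equation}

In Lemma \ref{lin}, $f_t$ defines the same function as
$\prod_{i\ne t,t+1}a_i$. Thus $f_t[a_t,a_{t+1}]=D_{t+1}-D_t$, where
$$D_s=\sum_\chi\lambda_\chi(a_s)\prod_{i\ne s}a_i(\chi).$$
Since $pT=0$, that lemma says
$$0=\sum_{t=0}^{q-2}(t+1)(D_{t+1}-D_t)=-\sum_{s=0}^{q-1}D_s.$$
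For $H\in P_q$, let
$\mathrm d_\chi H=\sum_l\frac{\partial H}{\partial X_l}(\chi)X_l\in P_1$ be
its differential at $\chi$. We have just shown that
$$\sum_\chi\lambda_\chi(\mathrm d_\chi H)=0$$
for $H=a_0\cdots a_{q-1}$. By linearity this holds for all $H\in P_q$.

Now fix $\chi$ and $l\ge2$, and take $H=y_l\,y_1^{q-1-2e}h_\chi^2$. By
\eqref{deg}, $H$ is divisible by $(y_1h_\chi)^2$, so its differential
vanishes at the other chosen points. At $\chi$ it equals $y_l$. Therefore
$\lambda_\chi(y_l)=0$. As $\lambda_\chi(y_1)=0$ too, every $\lambda_\chi$
is zero, and $T=0$ by \eqref{local}.
\end{proof}

\begin{proof}[Proof for $p=2$]
Here $d\le k$, and $E-1=kQ-1$ is odd. Let $f=\prod X_l^{m_l}$ have degree
$E-1$. We must show that $f\sim0$.

We first arrange that no exponent of $f$ equals $1$. By Proposition
\ref{alike} and renumbering, we may assume that $m_1\ge2$ and that
$m_l\le3$ for $l\ge2$. Suppose that some $m_l$ equals $1$. Write
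$$f=\prod_{0<s<q,\ s\text{ even}}a_s^{(s,q)}b_s$$
as follows, using different indices $s$ for different $l\ge2$. If $m_l=3$,
put $a_s=b_s=X_l$ for one $s$ with $(s,q)=2$. If $m_l=1$ or $2$, put
$b_s=X_l$ for $m_l$ values of $s$. Fill all other places with $X_1$; its
exponent is then correct, since the product has degree $E-1$. This is
possible because we use at most $2d-3\le Q-1$ indices, of which at most
$d-2\le Q/2$ must have $(s,q)=2$. Apply Lemma \ref{exchange} with $r=1$.
For $l\ge2$, the exponents $0$ and $3$ do not change, and the exponents
$1$ and $2$ become even. The new exponent of $X_1$ is at least
$Q-1-(d-2)\ge2$.

So assume that no exponent of $f$ equals $1$. In Lemma \ref{lin} take
$a_{2\tau}=a_{2\tau+1}=c_\tau$ for $1\le\tau\le Q-1$, and leave $a_0,a_1$
arbitrary. Only the term $t=0$ survives, and we get
\begin{equation}\label{two}
\prod_{\tau=1}^{Q-1}c_\tau^{(2\tau,q)+1}\sim0\qquad(c_\tau\in P_1).
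\end{equation}
The exponents $(2\tau,q)+1$ are odd and at least $3$. Suppose that $f$ has
$\alpha$ odd exponents and $\alpha'$ positive even exponents. Both
$\alpha$ and $Q-1$ are odd. If $\alpha+2\alpha'\le Q-1$, form the list of
the $c_\tau$ by taking each variable of the first kind once, each variable
of the second kind twice, and further pairs of copies of a variable
dividing $f$. The exponents of $f$ and of the monomial \eqref{two} are
then alike, so $f\sim0$. Since $\alpha+2\alpha'\le2k-1$, this covers every
case except
$$k=d=3,\qquad\alpha=1,\qquad\alpha'=2.$$

In that case $f$ has degree $11$, and its equivalence class depends only
on the position of the odd exponent. Lemma \ref{exchange} with $r=1$ gives
$$X_1^8X_2^2X_3=(X_1^4X_2)(X_1^2X_2)(X_1^2X_3)\sim X_1^3X_2^6X_3^2,$$
and likewise $X_1^2X_2^8X_3\sim X_1^6X_2^3X_3^2$. The two left sides are
equivalent by Proposition \ref{alike}. So the position does not matter,
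and all the remaining monomials are equivalent to $f$. Apply \eqref{jac}
to the monomial $X_1^5X_2^3X_3^2$ and the three variables. Since
$X_1^5X_2^3X_3^3\sim0$ and $2T=0$, we get $f[X_2,X_3]=f[X_3,X_1]$. By
symmetry both are equal to $f[X_1,X_2]$. Applying \eqref{jac} to
$X_1^4X_2^4X_3^2$ shows that the sum of these three equal elements is
zero. Hence each of them is zero, and $f\sim0$.
\end{proof}

Theorems \ref{many} and \ref{few} give $c(d,q)\le E$ for all $k\ge3$ and
$d\ge2$. With Proposition \ref{lower}, this proves Theorem \ref{main}.

\end{document}
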